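\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

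\begin{document}

\title{Universal Curvature Bounds for Homogeneous Ricci Solitons and Related Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a homogeneous expanding Ricci soliton with soliton constant $\lambda$ satisfies $-1.06|\lambda|\leq\sec\leq\frac12|\lambda|$, whatever its dimension. The upper bound is sharp, and equality forces a $\Sol$ factor. The bounds apply in particular to all homogeneous Einstein manifolds of negative scalar curvature. On completely solvable Lie groups we also obtain a sharp estimate for the Ricci flow that is independent of the dimension, and a gap theorem with an absolute constant. These results come from one sum of squares identity, whose equality case characterizes the symmetric spaces of split type.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a homogeneous Riemannian manifold. A Ricci curvature of $g$ is a sum of $n-1$ sectional curvatures. If these all have one sign, as they do on an irreducible symmetric space, then each is bounded by the Ricci curvature. Usually both signs occur, and in high dimensions there is a great deal of room for cancellation. The subject of this paper is a large class of homogeneous spaces on which the Ricci curvature nevertheless controls the sectional curvature, with constants that do not see the dimension.

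Our main interest is in the soliton equation and the quasi-Einstein equation,
\begin{align}
\Ric+\tfrac12L_Xg&=\lambda g,\label{eqn:soliton}\\
\Hess w&=\tfrac{w}{m}(\Ric-\lambda g),\label{eqn:QE}
\end{align}
where $\lambda<0$. Much is known about the algebraic structure of their homogeneous solutions. Petersen and Wylie showed that gradient solutions of (\ref{eqn:soliton}) are products of an Einstein metric and a Euclidean space \cite{PW09}, and that solutions of (\ref{eqn:QE}) come from products or from one-dimensional extensions \cite{PW22}. By work of He--Petersen--Wylie \cite{HPW} and Lafuente \cite{Laf}, for $m>1$ the spaces that can be extended are the algebraic solutions of (\ref{eqn:soliton}). These in turn are solvmanifolds, by B\"ohm and Lafuente's solution of the Alekseevskii conjecture \cite{BL22,BL23}.

The solvmanifolds that occur have large continuous moduli and no classification is expected \cite{Heber,La11a}. It is therefore natural to ask what can be said about the geometry of all of them at once. B\"ohm, Lafuente and Simon \cite{BLS} proved that $|R|\leq c(n)|\Ric|$ on any homogeneous space, so that the Einstein constant controls the curvature in each fixed dimension. Our first result removes the dimension.

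\begin{theorem}\label{Thm:Soliton}
Let $(M,g)$ be a homogeneous Ricci soliton with $\lambda<0$. Then
\[
-\frac{2+\sqrt5}{4}\,|\lambda|\leq\sec\leq\frac12\,|\lambda|.
\]
If some plane has curvature $\frac12|\lambda|$, then the universal cover of $M$ is isometric to the product of the three-dimensional geometry $\Sol$ and a homogeneous space.
\end{theorem}

\begin{remark}
The theorem includes all homogeneous Einstein manifolds with negative scalar curvature. The upper bound is attained by $\Sol$, and it cannot be improved for Einstein metrics either, see Example \ref{example:Sol}. The constant in the lower bound is $1.059\ldots$, while the hyperbolic plane has $\sec=-|\lambda|$. We have not been able to decide whether the best lower bound is $-|\lambda|$.
\end{remark}

Combining Theorem \ref{Thm:Soliton} with the structure theorem of \cite{PW22} and the convergence theorem of \cite{BL18} gives two corollaries.

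\begin{corollary}\label{Cor:QE}
If a homogeneous space admits a non-zero solution of (\ref{eqn:QE}) with $\lambda<0$ and $m$ a positive integer, then it satisfies the curvature bounds of Theorem \ref{Thm:Soliton}.
\end{corollary}

\begin{corollary}\label{Cor:Immortal}
Every immortal homogeneous Ricci flow $g(t)$ satisfies
\[
-\frac{2+\sqrt5}{8}\leq\liminf_{t\to\infty}\;t\min\sec_{g(t)}\qquad\text{and}\qquad\limsup_{t\to\infty}\;t\max\sec_{g(t)}\leq\frac14.
\]
\end{corollary}

The method behind Theorem \ref{Thm:Soliton} does not need the soliton equation. It applies to every left-invariant metric on the following groups.

\begin{definition}
A simply connected solvable Lie group $G$ with Lie algebra $\fg$ is \emph{completely solvable} if $\ad_Y$ has only real eigenvalues for every $Y\in\fg$. For a left-invariant metric $g$ on $G$ we set
\[
\Lambda(g)=\max\{\,|\nabla Y|^2 : Y\text{ is a left-invariant unit vector field}\,\},
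\]
where $|\nabla Y|^2=\sum_i|\nabla_{e_i}Y|^2$ for an orthonormal frame $e_i$.
\end{definition}

All nilpotent groups are completely solvable, as are the Iwasawa groups $AN$ of the symmetric spaces of non-compact type. The number $\Lambda$ bounds the curvature and all of its derivatives with constants independent of $n$ (Proposition \ref{Prop:Bounds}). Along the Ricci flow it obeys a sharp estimate.

\begin{theorem}\label{Thm:Flow}
Let $g(t)$, $t\geq0$, be a left-invariant Ricci flow on a completely solvable group. Then
\[
\Lambda(g(t))\leq\frac{\Lambda(g(0))}{1+2t\Lambda(g(0))}.
\]
In particular, for $t>0$,
\[
-\frac{1+\sqrt5}{4t}\leq\sec_{g(t)}\leq\frac{1}{2t}.
\]
\end{theorem}

\begin{remark}
The first inequality is an equality on the hyperbolic plane. Bounds of the form $|R|\leq c/t$ were proved by Lauret for nilmanifolds \cite{La11b}, by B\"ohm for immortal homogeneous flows \cite{Bohm}, and in \cite{BLS} for the same flows with $c=c(n)$.
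\end{remark}

In the spirit of \cite{PW22} we can also replace the right hand side of (\ref{eqn:soliton}) by an arbitrary invariant tensor $q$. We say that a vector field $X$ on $G$ \emph{normalizes} $\fg$ if $[X,Y]$ is left-invariant whenever $Y$ is. This holds for left-invariant fields and for generators of automorphisms.

\begin{theorem}\label{Thm:q}
Let $g$ be a left-invariant metric on a non-abelian completely solvable group, let $X$ normalize $\fg$, and let $q=\Ric+\frac12L_Xg$.
\begin{enumerate}
\item If $ag\leq q\leq bg$, then $\Lambda(g)\leq b-2a$, and
\[
-\tfrac{1+\sqrt5}{2}(b-2a)\leq\sec\leq b-2a.
\]
\item $|R|\leq15|q|$.
\end{enumerate}
\end{theorem}

\begin{remark}
With $X=0$, part (2) is the gap theorem of \cite{BLS} for these groups, with an absolute constant. The proof in \cite{BLS} is by contradiction, and an algebraic proof is asked for there. Ours is algebraic, but only covers completely solvable groups. Part (1) is false for general homogeneous spaces, with any constants, see Example \ref{example:Sphere}. Our method gives no information about compact homogeneous Einstein manifolds.
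\end{remark}

Finally we have a rigidity result. A symmetric space of non-compact type has \emph{split type} if its isometry algebra is a split real form, as it is for $SL_k(\bbR)/SO(k)$.

\begin{theorem}\label{Thm:Split}
Let $g$ be a left-invariant metric on a completely solvable group $G$ that solves (\ref{eqn:soliton}) with $\lambda<0$ and $X$ normalizing $\fg$. Then
\[
|\nabla Y|^2\leq|\lambda|\,|Y|^2\qquad\text{for all }Y\in\fg.
\]
Equality holds for all $Y$ if and only if $G$ is the Iwasawa group of a symmetric space of split type and $g$ is its symmetric metric with $\Ric=\lambda g$.
\end{theorem}

The idea of the proofs is as follows. The transpose of the Lie bracket is a map $\fg\to\Lambda^2\fg$, and we let $\Theta$ measure its failure to be a cocycle. The rate at which $|\nabla Y|^2$ decreases under the Ricci flow, in a suitable gauge, is a quartic polynomial in the structure constants. We show that the Jacobi identity turns it into $2|\nabla^*\nabla Y|^2$ plus a sum of squares that includes the components of $\Theta(Y,\cdot)$. This is a matrix Riccati inequality, and it gives Theorems \ref{Thm:Flow} and \ref{Thm:q}. On a soliton it bounds $\Theta$ as well, and $\Theta$ turns out to be the only source of positive sectional curvature.

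Section 2 collects the formulas we need for left-invariant metrics. Section 3 contains the identity. In Section 4 we apply it to flows and to general $q$, and in Section 5 to solitons. The two corollaries are proved in Section 6.

\section{Preliminaries}

In this section $G$ is a completely solvable group with a left-invariant metric $g=\ip{\cdot}{\cdot}$, and $e_1,\dots,e_n$ is an orthonormal basis of $\fg$. The squared norm of a tensor is the sum of the squares of all of its components, so that $\ip{T}{T'}=\tr(T^tT')$ for endomorphisms. We identify symmetric two-tensors with operators and write $S(T)=\frac12(T+T^t)$.

\subsection{Basic structure}

For $Y\in\fg$ define a skew-symmetric operator $J_Y$ by
\[
\ip{J_YU}{V}=\ip{[U,V]}{Y},\qquad\text{that is,}\qquad J_YU=\ad_U^tY.
\]
We abbreviate $\ad_i=\ad_{e_i}$ and $J_i=J_{e_i}$. Define symmetric operators $\sigma$, $\tau$, $B$ and $C$ by
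\begin{align*}
\ip{\sigma Y}{Y}&=\tfrac12|\ad_Y|^2,&\ip{\tau Y}{Y}&=\tfrac14|J_Y|^2,\\
\ip{BY}{Y}&=\tr(\ad_Y^2),&\ip{CY}{Y}&=|\nabla Y|^2.
\end{align*}
Thus $B$ is the Killing form and $\Lambda$ is the largest eigenvalue of $C$. It follows from the definitions that
\begin{equation}\label{eqn:sums}
\sum_i\ad_i^t\ad_i=\sum_iJ_i^tJ_i=2\sigma,\qquad\sum_i\ad_i\ad_i^t=4\tau,\qquad\sum_iJ_i^t\ad_i=-B,
\end{equation}
and
\begin{equation}\label{eqn:tau}
4\tau Y=\sum_{k,l}\ip{[e_k,e_l]}{Y}[e_k,e_l].
\end{equation}
For instance, the last equation in (\ref{eqn:sums}) holds because $\ip{J_i^t\ad_iU}{V}=\ip{[V,[e_i,U]]}{e_i}$.

The eigenvalues of $\ad_Y$ are real, and $B$ vanishes on $[\fg,\fg]$ by Cartan's criterion. Hence
\begin{equation}\label{eqn:B}
B\geq0,\qquad B\,\ad_Y=0,\qquad B\tau=0.
\end{equation}

The Koszul formula reads
\begin{equation}\label{eqn:Koszul}
2\nabla_UY=(\ad_U-\ad_U^t-J_U)Y=-(\ad_Y+\ad_Y^t+J_Y)U.
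\end{equation}
Together with the standard formula for the Ricci tensor \cite[7.38]{Besse} it gives
\begin{equation}\label{eqn:Ric}
C=\tau+\sigma+\tfrac12B,\qquad\Ric=\Ric^*-S(\ad_H),\qquad\Ric^*:=\tau-\sigma-\tfrac12B,
\end{equation}
where $\ip{H}{Y}=\tr\ad_Y$. In particular $0\leq\tau\leq C$ and $-C\leq\Ric^*\leq C$.

Following Lauret \cite{La13}, we vary the bracket $\mu=[\cdot,\cdot]$ and keep the inner product fixed. The Lie algebra $\mathfrak{gl}(\fg)$ acts on brackets by
\[
\pi(T)\mu=T\mu(\cdot,\cdot)-\mu(T\cdot,\cdot)-\mu(\cdot,T\cdot).
\]
We have $\pi(T)^t=\pi(T^t)$ and $\ip{\pi(T)\mu}{\mu}=4\tr(T(\tau-\sigma))$. The derivations are the solutions of $\pi(D)\mu=0$, and for them we obtain the well known formula (see \cite{La11a})
\begin{equation}\label{eqn:transpose}
|\pi(D^t)\mu|^2=\ip{\pi([D,D^t])\mu}{\mu}=4\tr\big((\tau-\sigma)[D,D^t]\big).
\end{equation}

For a fixed vector $Y$, the number $|\nabla Y|^2$ is a quadratic function of $\mu$. If $E$ is symmetric, we let $\mathcal F_Y(E)$ be the derivative of this function in the direction $\pi(E)\mu$.

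\begin{lemma}\label{Lem:Variation}
We have
\begin{equation}\label{eqn:F}
\mathcal F_Y(E)=\tr\big(E([\ad_Y,\ad_Y^t]-J_Y^tJ_Y)\big)+2\ip{\Ric^*Y}{EY},
\end{equation}
and $\mathcal F_Y(I)=-2|\nabla Y|^2$. If $D$ is a derivation, then $\mathcal F_Y(S(D))=0$ provided that either $D$ is symmetric or $Y$ is an eigenvector of $C$.
\end{lemma}

\begin{proof}
In the direction $\pi(E)\mu$ the derivative of $\ad_Y$ is $[E,\ad_Y]-\ad_{EY}$, and that of $J_Y$ is $J_{EY}-EJ_Y-J_YE$. So the derivatives of $\frac12|\ad_Y|^2$, $\frac12\tr(\ad_Y^2)$ and $\frac14|J_Y|^2$ are
\[
\tr(E[\ad_Y,\ad_Y^t])-2\ip{\sigma Y}{EY},\qquad-\ip{BY}{EY},\qquad2\ip{\tau Y}{EY}-\tr(EJ_Y^tJ_Y).
\]
Their sum is (\ref{eqn:F}). The value at $I$ follows from $\pi(I)\mu=-\mu$.

Write a derivation as $D=S(D)+K$ with $K$ skew-symmetric. Then $\pi(S(D))\mu=-\pi(K)\mu$. The dependence of $C$ on $\mu$ is equivariant under the orthogonal group, so $\mathcal F_Y(S(D))=-\ip{[K,C]Y}{Y}$. This vanishes in both cases.
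\end{proof}

\subsection{Some curvature formulas}

Let $X,Y\in\fg$ be an orthonormal basis of a plane $P$, and let $\top$ and $\perp$ denote the projections to $P$ and $P^\perp$. Define $\eta\in\fg$ by
\[
\ip{\eta}{U}=\ip{\nabla_UY}{X}=-\ip{\nabla_UX}{Y},
\]
and set
\[
z=\eta^\perp,\quad p=(\nabla_XX)^\perp,\quad r=(\nabla_YY)^\perp,\quad s=\tfrac12(\nabla_XY+\nabla_YX)^\perp,\quad d=\tfrac12[X,Y]^\perp.
\]
Finally, with $Z$ running over an orthonormal basis of $P^\perp$, let
\[
c=\tfrac12(|\nabla X|^2+|\nabla Y|^2),\qquad\ell=\tfrac12\sum_Z\big(|(\nabla_ZX)^\perp|^2+|(\nabla_ZY)^\perp|^2\big).
\]

\begin{lemma}\label{Lem:Plane}
With this notation,
\begin{align}
\sec(P)&=-|\eta^\top|^2-\ip{p}{r}+|s|^2-|d|^2-2\ip{d}{z},\label{eqn:sec}\\
c&=|\eta^\top|^2+\tfrac12|p|^2+\tfrac12|r|^2+|s|^2+|d|^2+|z|^2+\ell.\label{eqn:c}
\end{align}
\end{lemma}

\begin{proof}
Inner products of left-invariant fields are constant, so
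\begin{equation}\label{eqn:sec0}
\sec(P)=\ip{\nabla_XY}{\nabla_YX}-\ip{\nabla_XX}{\nabla_YY}-\ip{\eta}{[X,Y]}.
\end{equation}
The tangential components are $(\nabla_UY)^\top=\ip{\eta}{U}X$ and $(\nabla_UX)^\top=-\ip{\eta}{U}Y$, and in particular $[X,Y]^\top=\eta^\top$. Moreover $(\nabla_XY)^\perp=s+d$ and $(\nabla_YX)^\perp=s-d$. Both formulas follow by substitution.
\end{proof}

\begin{proposition}\label{Prop:Bounds}
The following estimates hold:
\begin{enumerate}
\item $-\frac{1+\sqrt5}{2}\Lambda\leq\sec\leq\Lambda$,
\item $|R|\leq(2+2\sqrt2)|C|$,
\item $|(\nabla^kR)(\cdot,\dots,\cdot,Y)|\leq(k+3)!\,\Lambda^{1+k/2}$ for all $k\geq0$ and all unit vectors $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
The quadratic form $-|d|^2-2\ip{d}{z}$ has eigenvalues $\frac12(-1\pm\sqrt5)$. So Lemma \ref{Lem:Plane} gives $-\frac{1+\sqrt5}{2}c\leq\sec(P)\leq c$, which proves (1).

Let $\Gamma_U$ be the skew-symmetric operator $Y\mapsto\nabla_UY$ and $\Gamma_i=\Gamma_{e_i}$. Then
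\[
R(e_i,e_j)=[\Gamma_i,\Gamma_j]-\Gamma_{[e_i,e_j]},\qquad C=\sum_i\Gamma_i^t\Gamma_i=\sum_i\Gamma_i\Gamma_i^t.
\]
Thus $\sum_{i,j}|\Gamma_i\Gamma_j|^2=|C|^2$. By (\ref{eqn:Koszul}) and (\ref{eqn:B}),
\[
|\Gamma_U|^2\leq2\ip{(\sigma-\tfrac12B+\tau)U}{U}\leq2\ip{CU}{U}.
\]
Using (\ref{eqn:tau}) we get $\sum_{i,j}|\Gamma_{[e_i,e_j]}|^2\leq8\tr(C\tau)\leq8|C|^2$. This proves (2).

For a left-invariant covariant tensor $T$ let $\|T\|=\max_{|Y|=1}|T(\cdot,\dots,\cdot,Y)|$. If $|Y|=1$, then $\sum_{i,j}|\Gamma_i\Gamma_jY|^2\leq\Lambda^2$. Also $\sum_{i,j}|\nabla_{[e_i,e_j]}Y|^2\leq4\Lambda^2$, by (\ref{eqn:tau}) and $\tau\leq\Lambda I$. So $\|R\|\leq4\Lambda$. If $T$ has $l$ arguments, then $-\nabla T$ is a sum of $l$ tensors, each obtained by inserting $\Gamma$ into one argument. As $C\leq\Lambda I$, each of them has norm $\|\cdot\|$ at most $\sqrt\Lambda\,\|T\|$. Hence $\|\nabla T\|\leq l\sqrt\Lambda\,\|T\|$, and (3) follows by induction.
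\end{proof}

\section{The tensor $\Theta$}

We now come to the identity on which everything else rests. The Lie algebra $\mathfrak{gl}(\fg)$ acts on skew-symmetric operators by
\[
T\cdot J=TJ+JT^t.
\]
This is the natural representation on $\Lambda^2\fg$, and the adjoint of the action of $T$ is the action of $T^t$. Pairing the Jacobi identity $[[W,U],V]+[U,[W,V]]=[W,[U,V]]$ with $Y$ gives
\begin{equation}\label{eqn:Jacobi}
\ad_W^t\cdot J_Y=J_{\ad_W^tY}.
\end{equation}

\begin{definition}
For $Y,W\in\fg$ let
\[
\Theta(Y,W)=J_{[Y,W]}-\ad_Y\cdot J_W+\ad_W\cdot J_Y.
\]
\end{definition}

Thus $\Theta$ is a two-form with values in the skew-symmetric operators. It vanishes exactly when $Y\mapsto J_Y$ is a cocycle, which is Drinfeld's condition \cite{Drinfeld} for the bracket and its transpose to form a Lie bialgebra.

\begin{theorem}\label{Thm:Identity}
Let $g$ be a left-invariant metric on a completely solvable group. For $Y\in\fg$ and $N=\ad_Y^t-J_Y$ we have
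\[
\mathcal F_Y(\Ric^*)=2|CY|^2+\frac14\sum_i|\Theta(Y,e_i)|^2+\frac12\tr(N^tBN).
\]
All three terms on the right are non-negative.
\end{theorem}

\begin{proof}
Write $A=\ad_Y$, $J=J_Y$ and $\Theta(Y,e_i)=\alpha_i+\beta_i$, where
\[
\alpha_i=J_{Ae_i}-A\cdot J_i,\qquad\beta_i=\ad_i\cdot J.
\]
We compute the two squares and then the cross term.

First, $\ip{\alpha_iU}{V}=\ip{(\pi(A^t)\mu)(U,V)}{e_i}$. Since $A$ is a derivation, (\ref{eqn:transpose}) gives
\begin{equation}\label{eqn:alpha}
\sum_i|\alpha_i|^2=4\tr\big((\tau-\sigma)[A,A^t]\big).
\end{equation}

Next, for any operator $T$,
\[
|T\cdot J|^2-|T^t\cdot J|^2=\ip{[T^t,T]\cdot J}{J}=2\tr([T^t,T]J^tJ).
\]
By (\ref{eqn:Jacobi}) we have $\ad_i^t\cdot J=J_{Je_i}$, so $\sum_i|\ad_i^t\cdot J|^2=4\tr(\tau J^tJ)$. Taking $T=\ad_i$ and using (\ref{eqn:sums}), we get
\begin{equation}\label{eqn:beta}
\sum_i|\beta_i|^2=4\tr(\tau J^tJ)+2\tr\big((2\sigma-4\tau)J^tJ\big)=-4\tr\big((\tau-\sigma)J^tJ\big).
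\end{equation}

For the cross term, note that $A\cdot J_i$ is skew-symmetric and $\beta_i=\ad_iJ-(\ad_iJ)^t$. Therefore
\[
\sum_i\ip{\alpha_i}{\beta_i}=\sum_i\ip{J_{Ae_i}}{\ad_i\cdot J}-2\sum_i\ip{AJ_i}{\ad_iJ}-2\sum_i\ip{J_iA^t}{\ad_iJ}.
\]
We evaluate the three sums in turn. Since $\sum_i\ad_i^tAe_i=-\sum_i\ad_i^t\ad_iY=-2\sigma Y$, equation (\ref{eqn:Jacobi}) shows that the first is
\[
\sum_i\ip{\ad_i^t\cdot J_{Ae_i}}{J}=-2\ip{J_{\sigma Y}}{J_Y}=-8\ip{\sigma Y}{\tau Y}.
\]
For the second, the Jacobi identity and (\ref{eqn:tau}) give
\[
\sum_k\ad_{Je_k}\ad_k=\frac12\sum_{k,l}\ip{[e_k,e_l]}{Y}\,[\ad_l,\ad_k]=-2\,\ad_{\tau Y}.
\]
As $J_ie_k=\ad_k^te_i$ and $\ad_iJe_k=-\ad_{Je_k}e_i$, it follows that
\[
\sum_i\ip{AJ_i}{\ad_iJ}=-\sum_k\ip{A\,\ad_k^t}{\ad_{Je_k}}=2\ip{\ad_Y}{\ad_{\tau Y}}=4\ip{\sigma Y}{\tau Y}.
\]
By (\ref{eqn:sums}) the third sum is $\sum_i\tr(AJ_i^t\ad_iJ)=-\tr(ABJ)$. Hence
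\begin{equation}\label{eqn:cross}
\sum_i\ip{\alpha_i}{\beta_i}=-16\ip{\sigma Y}{\tau Y}+2\tr(ABJ).
\end{equation}

Let $Q=[A,A^t]-J^tJ$. Equations (\ref{eqn:alpha}), (\ref{eqn:beta}) and (\ref{eqn:cross}) combine to
\[
\tr\big((\tau-\sigma)Q\big)=\frac14\sum_i|\Theta(Y,e_i)|^2+8\ip{\sigma Y}{\tau Y}-\tr(ABJ).
\]
Since $BA=0$, we also have
\[
-\tfrac12\tr(BQ)=\tfrac12\tr(ABA^t)+\tfrac12\tr(J^tBJ)=\tfrac12\tr(N^tBN)+\tr(ABJ).
\]
The sum of these two equations is a formula for $\tr(\Ric^*Q)$ in which $\tr(ABJ)$ cancels. Finally, (\ref{eqn:Ric}) and $B\tau=0$ give
\[
8\ip{\sigma Y}{\tau Y}+2|\Ric^*Y|^2=2|CY|^2.
\]
The identity now follows from (\ref{eqn:F}). Its last term is non-negative because $B\geq0$.
\end{proof}

The same tensor appears in the sectional curvature.

\begin{proposition}\label{Prop:Gauss}
In the notation of Lemma \ref{Lem:Plane},
\[
\sec(P)=-|\eta|^2-\tfrac12\ip{\Theta(X,Y)X}{Y}.
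\]
\end{proposition}

\begin{proof}
Let $v=[X,Y]$, $h=\ad_X^tY$, $k=\ad_Y^tX$ and $\nu=\ip{\ad_X^tX}{\ad_Y^tY}$. By (\ref{eqn:Koszul}),
\[
2\nabla_XY=v-h-k,\quad2\nabla_YX=-v-h-k,\quad2\eta=v+h-k,\quad\ip{\nabla_XX}{\nabla_YY}=\nu.
\]
Inserting these into (\ref{eqn:sec0}) gives
\[
\sec(P)+|\eta|^2=-\tfrac12\big(|v|^2-|h|^2-|k|^2+2\nu\big).
\]
On the other hand,
\[
\ip{J_vX}{Y}=|v|^2,\quad\ip{(\ad_X\cdot J_Y)X}{Y}=|h|^2-\nu,\quad\ip{(\ad_Y\cdot J_X)X}{Y}=\nu-|k|^2.
\]
So the expression in parentheses is $\ip{\Theta(X,Y)X}{Y}$.
\end{proof}

\section{Ricci flows and general $q$}

We begin with an example which shows that some hypothesis on the group is needed.

\begin{example}\label{example:Sphere}
For $x\in S^2\subset\bbR^3$ consider the inner product $h_x=I+(e^{2\psi}-1)xx^t$ on $\bbR^3$, where $\psi>0$ is a constant. The metric
\[
g=g_{S^2}+h_x+\dots+h_x\qquad\text{on}\qquad S^2\times(\bbR^3)^k
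\]
is homogeneous under $SO(3)\ltimes\bbR^{3k}$. The sphere $S^2\times\{0\}$ is the fixed point set of an isometry, so its tangent planes have curvature $1$. Since $\det h$ is constant, the standard formulas for such metrics (see \cite{Lott}) show that $\Ric$ is block diagonal, with
\begin{align*}
\Ric|_{S^2}&=g_{S^2}-\tfrac k4\tr(h^{-1}dh\otimes h^{-1}dh)=(1-2k\sinh^2\psi)\,g_{S^2},\\
\Ric|_{\bbR^3}&=-\tfrac12\mathrm{div}(h^{-1}dh)=\sinh(2\psi)\,(3xx^t-I).
\end{align*}
Here the second line is written as an operator. If we choose $2k\sinh^2\psi=1$, then all eigenvalues of $\Ric$ tend to $0$ as $k\to\infty$.
\end{example}

Both theorems of this section follow from one consequence of the identity.

\begin{lemma}\label{Lem:Eigen}
Let $q=\Ric-S(D)$ for a derivation $D$. If $Y$ is an eigenvector of $C$, then $\mathcal F_Y(q)\geq2|CY|^2$.
\end{lemma}

\begin{proof}
By (\ref{eqn:Ric}) we have $q=\Ric^*-S(D+\ad_H)$. So $\mathcal F_Y(q)=\mathcal F_Y(\Ric^*)$ by Lemma \ref{Lem:Variation}, and Theorem \ref{Thm:Identity} applies.
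\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Flow}]
Evolve an orthonormal basis by $\dot e_i=\Ric\,e_i$. It remains orthonormal, and the structure constants in this basis satisfy the bracket flow $\dot\mu=-\pi(\Ric)\mu$ of \cite{La13}. If $Y$ has constant coefficients in this basis, then
\[
\frac{d}{dt}\ip{CY}{Y}=-\mathcal F_Y(\Ric).
\]
The function $\Lambda(t)=\Lambda(g(t))$ is locally Lipschitz. Suppose it is differentiable at $t_0$, and choose a unit vector $Y$ with $CY=\Lambda Y$ at that time. The function $\Lambda-\ip{CY}{Y}$ is non-negative and vanishes at $t_0$. So by Lemma \ref{Lem:Eigen},
\[
\Lambda'(t_0)=-\mathcal F_Y(\Ric)\leq-2\Lambda(t_0)^2.
\]
Integrating gives the first estimate. Since $|\mu|^2=4\tr\tau\leq4n\Lambda$, it also shows that the flow exists for all $t\geq0$. The curvature bounds follow from $\Lambda\leq\frac{1}{2t}$ and Proposition \ref{Prop:Bounds}.
\end{proof}

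\begin{proof}[Proof of Theorem \ref{Thm:q}]
The map $D=[X,\cdot]$ is a derivation of $\fg$ and $\frac12L_Xg=-S(D)$, so Lemma \ref{Lem:Eigen} applies to $q$. As $\fg$ is not abelian, $\Lambda>0$.

For (1), write $q=\frac{a+b}{2}I+\frac{b-a}{2}E$ with $-I\leq E\leq I$, and let $Y$ be a unit vector with $CY=\Lambda Y$. By (\ref{eqn:F}) and (\ref{eqn:Ric}),
\[
\mathcal F_Y(E)\leq2|\ad_Y|^2+|J_Y|^2+2|\Ric^*Y|\leq4\Lambda+2\Lambda.
\]
Therefore
\[
2\Lambda^2\leq\mathcal F_Y(q)\leq-(a+b)\Lambda+3(b-a)\Lambda=2(b-2a)\Lambda.
\]
The bounds on the sectional curvature follow from Proposition \ref{Prop:Bounds}.

For (2), sum the inequality of Lemma \ref{Lem:Eigen} over an orthonormal basis of eigenvectors of $C$. By (\ref{eqn:F}) and (\ref{eqn:sums}),
\[
2|C|^2\leq\ip{q}{4(\tau-\sigma)+2\Ric^*}.
\]
The operators $\tau$, $\sigma$ and $B$ are non-negative, so their pairwise inner products are non-negative. Hence $|\tau-\sigma|\leq|C|$ and $|\Ric^*|\leq|C|$. It follows that $|C|\leq3|q|$, and Proposition \ref{Prop:Bounds} gives $|R|\leq6(1+\sqrt2)|q|\leq15|q|$.
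\end{proof}

\section{Solitons}

The following spaces are the models for the upper bound in Theorem \ref{Thm:Soliton}.

\begin{example}\label{example:Sol}
The Lie algebra of $\Sol$ has an orthonormal basis $\xi,X_1,X_2$ whose non-zero brackets are
\[
[\xi,X_1]=\tfrac{1}{\sqrt2}X_1,\qquad[\xi,X_2]=-\tfrac{1}{\sqrt2}X_2.
\]
Its Ricci operator is $-I+D$ for the derivation $D=\mathrm{diag}(0,1,1)$. So it is a soliton with $\lambda=-1$, and $\sec(X_1,X_2)=\frac12$.

Now add orthonormal vectors $X_3,\dots,X_k$ that commute with $\xi$ and with all $X_i$, and a further orthonormal vector $\zeta$ with $[\zeta,\xi]=0$ and $[\zeta,X_i]=k^{-1/2}X_i$ for all $i$. This is a one-dimensional extension of $\Sol\times\bbR^{k-2}$. It has $\Ric=-g$ and $\sec(X_1,X_2)=\frac12-\frac1k$.
\end{example}

To pass from homogeneous spaces to completely solvable groups we use the following result.

\begin{theorem}[\cite{BL22,BL23}, with \cite{HPW,Jablonski,LL,La11a}]\label{Thm:BL}
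A simply connected homogeneous Ricci soliton with $\lambda<0$ is isometric to a completely solvable group with a left-invariant metric such that $\Ric=\lambda I+D$ for a derivation $D$.
\end{theorem}

Here \cite{BL22,BL23} treat Einstein metrics, the reduction of solitons to that case is due to \cite{HPW,Jablonski,LL}, and it is shown in \cite{La11a} that the solvable group can be taken to be completely solvable.

On a soliton, Theorem \ref{Thm:Identity} can be used for all vectors $Y$, and not only for eigenvectors of $C$.

\begin{proposition}\label{Prop:Soliton}
Suppose that $\Ric=-I+S(D_0)$ on a completely solvable group, where $D_0$ is a derivation. Then every unit vector $Y\in\fg$ satisfies
\[
\frac18\sum_i|\Theta(Y,e_i)|^2\leq|\nabla Y|^2-|\nabla Y|^4.
\]
\end{proposition}

\begin{proof}
We have $\Ric^*=-I+S(D)$ with $D=D_0+\ad_H$. We first recall why $S(D)$ is a derivation. A derivation of a solvable Lie algebra takes values in the nilradical, so $BD=0$. Both $I$ and $S(D)$ are orthogonal to $[D,D^t]$. So (\ref{eqn:transpose}) gives
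\[
0=\tr(\Ric^*[D,D^t])=\tfrac14|\pi(D^t)\mu|^2+\tfrac12\tr(DBD^t).
\]
As $B\geq0$, we conclude that $D^t$ and $S(D)$ are derivations.

Lemma \ref{Lem:Variation} now shows that $\mathcal F_Y(\Ric^*)=2|\nabla Y|^2$ for all $Y$. The claim follows from Theorem \ref{Thm:Identity} and $|CY|\geq\ip{CY}{Y}=|\nabla Y|^2$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{Thm:Soliton}]
After scaling and passing to the universal cover we may assume that $\lambda=-1$ and that $M=G$ is as in Theorem \ref{Thm:BL}. Fix a plane $P$ with orthonormal basis $X,Y$, use the notation of Lemma \ref{Lem:Plane}, and let
\[
\theta=\tfrac12\ip{\Theta(X,Y)X}{Y}.
\]
Since $\Theta(X,Y)$ is skew-symmetric, $|\Theta(X,Y)|^2\geq8\theta^2$. Apply Proposition \ref{Prop:Soliton} to $X$ and to $Y$ and take the average. The function $x-x^2$ is concave, so $\theta^2\leq c-c^2$. By Proposition \ref{Prop:Gauss},
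\begin{equation}\label{eqn:upper}
\sec(P)=-|\eta|^2-\theta\leq\sqrt{c-c^2}\leq\tfrac12.
\end{equation}

For the lower bound we combine two estimates. Equation (\ref{eqn:c}) gives $|\eta|^2\leq c-|d|^2$, so
\[
-\sec(P)=|\eta|^2+\theta\leq c-|d|^2+\sqrt{c-c^2}.
\]
On the other hand, (\ref{eqn:sec}) and (\ref{eqn:c}) give
\[
-\sec(P)\leq c+2\ip{d}{z}-|z|^2\leq c+|d|^2.
\]
Average these and write $c=\frac12(1+\cos\phi)$ with $\phi\in[0,\pi]$. We obtain
\[
-\sec(P)\leq c+\tfrac12\sqrt{c-c^2}=\tfrac12+\tfrac12\cos\phi+\tfrac14\sin\phi\leq\frac{2+\sqrt5}{4}.
\]

Now suppose that $\sec(P)=\frac12$. Then $c=\frac12$ by (\ref{eqn:upper}), and Lemma \ref{Lem:Plane} gives
\[
0=c-\sec(P)=2|\eta^\top|^2+\tfrac12|p+r|^2+|d|^2+|d+z|^2+\ell.
\]
This means that $P$ is an abelian subalgebra, that $\nabla_ZU=0$ for $Z\in P^\perp$ and $U\in P$, and that $(U,V)\mapsto\nabla_UV$ is a trace-free symmetric form on $P$ with values in $P^\perp$.

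For $U\in P$ and $Z\in P^\perp$ we have $[U,Z]=\nabla_UZ$. So $\ad_U$ induces a skew-symmetric operator on $\fg/P\cong P^\perp$. This operator has real eigenvalues and therefore vanishes. Thus $P$ is an ideal. Moreover $\ip{[Z,U]}{V}=\ip{Z}{\nabla_UV}$ for $V\in P$, so $\fg$ acts on $P$ by trace-free symmetric operators. A Lie algebra of symmetric operators is abelian, and commuting trace-free symmetric $2\times2$ matrices are proportional. After rotating $X,Y$ in $P$ we thus have, for some $\xi\in P^\perp$,
\[
\nabla_XX=\xi=-\nabla_YY,\qquad\nabla_XY=\nabla_YX=0.
\]
Here $|\xi|^2=\sec(P)=\frac12$. Since $\nabla_U\xi=[U,\xi]$ lies in $P$, we find $\nabla_X\xi=-\frac12X$ and $\nabla_Y\xi=\frac12Y$. These two derivatives already contribute $|\xi|^2$ to $|\nabla\xi|^2$. But $|\nabla\xi|^2\leq|\xi|^2$ by Proposition \ref{Prop:Soliton}, so $\nabla_Z\xi=0$ for all $Z\in P^\perp$.

It follows that $X,Y,\xi$ span a parallel distribution. The vectors $\sqrt2\,\xi,X,Y$ have the brackets of Example \ref{example:Sol}, so $M$ splits off $\Sol$ by de Rham's theorem.
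\end{proof}

Next we consider the case where $\Theta$ vanishes.

\begin{proof}[Proof of Theorem \ref{Thm:Split}]
Scale so that $\lambda=-1$. The inequality follows from Proposition \ref{Prop:Soliton}. Suppose that equality holds for all $Y$. The same proposition gives $\Theta=0$. Summing the formula of Proposition \ref{Prop:Gauss} over $X\perp Y$ then shows that $\Ric=-C=-I$.

Let $U\mapsto U^*$ be the isomorphism $\fg\to\fg^*$ given by the metric, and define $[U^*,V^*]=[U,V]^*$. Since $\Theta=0$, the pair $(\fg,\fg^*)$ is a Lie bialgebra. By \cite[\S3]{Drinfeld} there is a unique Lie bracket on $\fd=\fg\oplus\fg^*$ that extends these two brackets and for which the natural symmetric pairing $\kappa$, with $\fg$ and $\fg^*$ isotropic, is invariant. By uniqueness, the involution $\iota$ that exchanges $U$ and $U^*$ is an automorphism. The form $\kappa(x,\iota y)$ is positive definite, and the transpose of $\ad_x$ with respect to it is $-\ad_{\iota x}$. Hence $\fd$ is reductive, and $\iota$ restricts to a Cartan involution of $\fd'=[\fd,\fd]$. The eigenspaces of $\iota$ are
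\[
\fk=\{U+U^*\},\qquad\fp=\{U-U^*\}.
\]

Let $M'$ be the simply connected symmetric space determined by $(\fd,\fk)$ and the inner product $-2\kappa$ on $\fp$. The projection $\fg\to\fp$, $U\mapsto\frac12(U-U^*)$, is a linear isometry. So the orbit map $G\to M'$ is a local isometry, and by completeness an isometry. Since $\Ric<0$ there is no Euclidean factor, and the center $\fz$ of $\fd$ lies in $\fk$. In particular $\fg$ projects injectively to $\fd'$.

The algebra $\fg$ acts with real eigenvalues on $\fg$ and on $\fd/\fg\cong\fg^*$, and so on $\fd$. By Mostow's conjugacy theorem for maximal triangular subalgebras \cite{Mostow}, its projection lies in $\fa\oplus\fn$ for some Iwasawa decomposition $\fd'=(\fk\cap\fd')\oplus\fa\oplus\fn$. The projection equals $\fa\oplus\fn$, since both have dimension $\dim\fp$. Let $\mathfrak m$ be the centralizer of $\fa$ in $\fk\cap\fd'$. It is $\kappa$-orthogonal to $\fz$, $\fa$ and $\fn$, and hence to $\fg$. As $\fg$ is its own $\kappa$-orthogonal complement, $\mathfrak m\subset\fg\cap\fk=0$. This says that $\fd'$ is split.

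For the converse it is enough to consider an irreducible space. Let $\fd=\fk\oplus\fp$ be a split simple Lie algebra with Killing form $\kappa$, and give $\fg=\fa\oplus\fn$ the metric $\kappa(U_\fp,V_\fp)$, for which $\Ric=-\frac12g$. The Levi-Civita connection is given by $(\nabla_UY)_\fp=[U_\fk,Y_\fp]$, as this connection is metric and torsion free. The map $U\mapsto U_\fk$ vanishes on $\fa$. It is an isometry from $\fn=\fa^\perp$ onto $(\fk,-\kappa)$, because $\fn$ is isotropic and $\dim\fn=\dim\fk$. So $|\nabla Y|^2$ is the squared norm of $\ad_{Y_\fp}:\fk\to\fp$, which is $\frac12\kappa(Y_\fp,Y_\fp)=\frac12|Y|^2$.
\end{proof}

\section{Quasi-Einstein metrics and immortal flows}

We finish with the two applications of Theorem \ref{Thm:Soliton} stated in the introduction.

\begin{proof}[Proof of Corollary \ref{Cor:QE}]
We may assume that $M$ is simply connected. If $w$ is constant then $g$ is Einstein and Theorem \ref{Thm:Soliton} applies. Otherwise, by \cite[Theorems 1.5 and 5.1]{PW22}, there are two possibilities.

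In the first, $M=N\times F^k$, where $N$ is homogeneous or a point, $F$ has constant curvature, and $w$ is a function on $F$. Then (\ref{eqn:QE}) gives $\Ric_N=\lambda g_N$, so Theorem \ref{Thm:Soliton} applies to $N$. If $k\geq2$ and $F$ has curvature $\rho$, then $\Hess w$ is a constant multiple of $wg_F$, and the multiple must be $-\rho$. So $\rho=\lambda/(m+k-1)$, and $F$ satisfies the bounds as well. The bounds pass to the product.

In the second, the space of solutions is one-dimensional and $w$ has no zeros. For each isometry $\gamma$ we then have $\gamma^*w=c_\gamma w$ with $c_\gamma>0$, and $c_\gamma$ is not always $1$. By \cite{KK} the function
\[
w\Delta w+(m-1)|\nabla w|^2+\lambda w^2
\]
is constant. Pulling back by $\gamma$ multiplies it by $c_\gamma^2$, so it is zero. Therefore $g+w^2g_{\bbR^m}$ is an Einstein metric on $M\times\bbR^m$ with constant $\lambda$ \cite[9.106]{Besse}. The isometries $(x,v)\mapsto(\gamma x,c_\gamma^{-1}v+v_0)$ act transitively, and $M\times\{0\}$ is totally geodesic. So the bounds again follow from Theorem \ref{Thm:Soliton}.
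\end{proof}

\begin{remark}
Theorem \ref{Thm:q} also applies to the non-gradient equation $\Ric+\frac12L_Xg-\frac1mX^\flat\otimes X^\flat=\lambda g$ with $X$ left-invariant, which is studied on solvable groups in \cite{AV}. On a non-abelian completely solvable group it gives $\Lambda\leq-\lambda+|X|^2/m$ for $m>0$, and $\Lambda\leq-\lambda+2|X|^2/|m|$ for $m<0$. The second range includes the conformally Einstein case $m=2-n$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{Cor:Immortal}]
Let $s_i\to\infty$. By the main theorem of \cite{BL18}, a subsequence of the flows $s_i^{-1}g(s_it)$ converges smoothly, on local covers, to a flow $g_\infty(t)$, $t\in(0,\infty)$, that is locally isometric to a homogeneous expanding Ricci soliton. In particular, the extreme values of $s_i\sec_{g(s_i)}$ converge along the subsequence to those of $\sec_{g_\infty(1)}$.

If the limit is flat there is nothing more to show. Otherwise let $\lambda$ be the soliton constant of $g_\infty(1)$. The curvature of $g_\infty(t)$ scales like $(1+2|\lambda|(t-1))^{-1}$ and is finite for all $t>0$, so $|\lambda|\leq\frac12$. The result follows from Theorem \ref{Thm:Soliton}.
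\end{proof}

\end{document}
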